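\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[mathcal]{euscript}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ind}{\big\uparrow}
\newcommand{\Res}{\big\downarrow}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the Hemmer--Turek theorem]{A short proof of the Hemmer--Turek theorem on columns of decomposition matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime and $\mu$ a $p$-regular partition in which every hook of length divisible by $p$ has even arm length. Hemmer and Turek showed that the column of $\mu$ in the decomposition matrix of the symmetric group is multiplicity-free, and described it by $p$-cores and odd sequences. We give a short proof, using only classical results. It rests on one statement about the abacus, which arranges rim hooks in pairs of opposite sign. With the Murnaghan--Nakayama rule this shows that the proposed column is the character of a projective module, and with the Jantzen--Schaper formula it shows that the module is indecomposable.
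\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec:intro}

Fix an odd prime $p$. For partitions $\lambda$ and $\mu$ of $n$, with $\mu$ $p$-regular, write $d_{\lambda\mu}=[S^\lambda:D^\mu]$ for the decomposition number of $S_n$ in characteristic $p$, in the conventions of \cite{Jam78}. These numbers are unknown in general, but Hemmer and Turek \cite{HT26a} recently found an elementary formula for a large family of them. The purpose of this paper is to give a short proof of their formula.

A hook is \textit{$p$-divisible} if $p$ divides its length. We call a partition \textit{balanced} if each of its $p$-divisible hooks has even arm length; the term in \cite{Tur25} is $2$-balanced. The \textit{odd sequence} of $\lambda$ is $O(\lambda)=(n_0,\dots,n_{p-1})$, where $n_r$ counts the indices $j$ for which $\lambda_j$ is odd and $\lambda_j-j\equiv r \pmod p$.

\begin{theorem}[{\cite[Theorem~1.1]{HT26a}}]\label{thm:arms}
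Let $\mu$ be a balanced $p$-regular partition of $n$, and let $\lambda$ be any partition of $n$. Then $d_{\lambda\mu}=1$ if $\lambda$ has the same $p$-core and the same odd sequence as $\mu$, and $d_{\lambda\mu}=0$ otherwise.
\end{theorem}

The theorem has a second form, which we also prove. Given a $p$-core $\gamma$ and a sequence $\theta$ of $p$ non-negative integers, consider all partitions with $p$-core $\gamma$ and odd sequence $\theta$, and let $\E_\theta(\gamma)$ consist of those of the smallest size.

\begin{theorem}[{\cite[Theorem~1.5]{HT26a}}]\label{thm:main}
Suppose that some entry of $\theta$ is zero. Then one member $\nu$ of $\E_\theta(\gamma)$ dominates all the others. It is $p$-regular, and $d_{\lambda\nu}$ equals $1$ for $\lambda\in\E_\theta(\gamma)$ and $0$ for every other $\lambda$.
\end{theorem}

\subsection{Outline of Proof}
Let $\Phi$ be the sum of the irreducible characters labeled by $\E_\theta(\gamma)$. We must show that $\Phi$ is the character of an indecomposable projective module.

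Fix a partition $\kappa$, and list in lexicographic order the members of $\E_\theta(\gamma)$ that arise from $\kappa$ by adding a $p$-divisible rim hook. Proposition~\ref{pr:pairs} says that the arm lengths of these hooks are odd, even, \dots, odd, even. We use this twice.

First, the signs in the Murnaghan--Nakayama rule cancel, so $\Phi$ vanishes on non-identity $p$-elements. Since $\Phi$ is afforded by a summand of a monomial module, that summand is projective. Second, the same cancellation in the Jantzen--Schaper formula shows that the label of each indecomposable summand is balanced. A balanced partition is determined by its $p$-core and odd sequence, so there is only one summand.

\subsection{Literature background}

\subsubsection*{Decomposition numbers and Foulkes modules}
Giannelli and Wildon \cite{GW15} obtained sums of columns of decomposition matrices from projective summands of twisted Foulkes modules. Hemmer and Turek refined their construction by a second block projection and so obtained single columns, of which there is at least one in each block \cite{HT26b}. We take from \cite{HT26a} both the module and the idea of proving its indecomposability by cancellation in the Jantzen--Schaper formula.

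In \cite{GW15} and \cite[Section~6]{HT26a}, projectivity is proved by computing with vertices and the Brauer morphism. Here it is read off from the ordinary character. The criterion we use, Lemma~\ref{le:criterion}, is a standard property of trivial source modules (see \cite[Section~II.12]{Lan83}), and we include its proof. The induction on the dominance order in \cite[Section~5]{HT26a} is replaced by the evaluation of one inner product. We do not treat the application to non-projective summands of Foulkes modules in \cite[Theorem~1.6]{HT26a}.

\subsubsection*{Balanced partitions}
The proof in \cite{HT26a} relies on Turek's study \cite{Tur25} of two abacus algorithms, A1 and A2, and of the maximal elements of the sets $\E_\theta(\gamma)$. The pairs in Proposition~\ref{pr:pairs} are the ones these algorithms produce, and Lemmas~\ref{le:exist} and~\ref{le:balanced} are contained in \cite[Corollary~2.11 and Proposition~1.6]{Tur25}. We prove all three statements directly, by giving a sign to every position of the abacus, whether occupied or not. This device is suggested by the method of Loehr and Warrington \cite{LW09}, who encode the boundary of a partition as a walk in a directed graph; see also \cite{Vid22}. No result of \cite{GW15,HT26a,HT26b,Tur25} is assumed in our proofs.

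\subsection{Outline of the paper}
Section~\ref{sec:prelim} states the classical results we need. The combinatorics is in Sections~\ref{sec:odd} and~\ref{sec:pairs}. Section~\ref{sec:projective} constructs the projective module, and Section~\ref{sec:proofs} proves the two theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Partitions}
We use the abacus of \cite[Section~2.7]{JK81}, with positions indexed by $\mathbb{Z}$. The \textit{beads} of $\lambda$ are the positions $\lambda_j-j$ for $j\geq1$, and the other positions are \textit{gaps}. \textit{Runner $r$} is the class of $r$ modulo $p$. When comparing numbers of beads of several partitions, we discard all positions below some $N$, chosen so that every discarded position is a bead of each partition. The following facts are standard.
\begin{itemize}
\item Exactly $\lambda_j$ gaps precede the bead $\lambda_j-j$.
\item Hooks correspond to pairs $f<b$ with $f$ a gap and $b$ a bead. The hook has length $b-f$, and its arm length is the number of gaps strictly between $f$ and $b$. Moving the bead from $b$ to $f$ removes the corresponding rim hook.
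\item Two partitions have the same $p$-core if and only if they have equally many beads on each runner.
\end{itemize}
We write $>$ for the lexicographic order, which refines the dominance order $\rhd$. Thus $\lambda>\nu$ when the largest position at which their abaci differ is a bead of $\lambda$. Put
\[
\eps(\lambda/\kappa)=\begin{cases}(-1)^a&\text{if $\lambda$ is obtained from $\kappa$ by adding a rim hook of arm length $a$,}\\ 0&\text{if $\lambda$ is not obtained from $\kappa$ by adding a rim hook.}\end{cases}
\]
The \textit{$p$-content} $C(\lambda)$ is the sequence whose $r$th entry, for $0\leq r<p$, counts the nodes $(i,j)$ of $\lambda$ with $j-i\equiv r\pmod p$. Two partitions of $n$ have the same $p$-content if and only if they have the same $p$-core \cite[Theorem~2.7.41]{JK81}.

\subsection{Representation theory of symmetric groups}
Our modules are lattices over the $p$-adic integers $\Zp$. Let $\chi^\lambda$ be the character of $S^\lambda$. By Nakayama's conjecture \cite[6.1.21]{JK81}, the blocks of $\Zp S_n$ are labeled by $p$-contents, and $\chi^\lambda$ lies in the block $C(\lambda)$. We write $V_\tau$ for the component of a module $V$ in the block $\tau$.

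By Brauer reciprocity, the indecomposable projective $\Zp S_n$-modules have characters
\[
\psi^\rho=\sum_{\lambda\vdash n}d_{\lambda\rho}\chi^\lambda\qquad(\rho\vdash n\text{ $p$-regular}).
\]
Here $d_{\rho\rho}=1$, and $d_{\lambda\rho}=0$ unless $\rho\unrhd\lambda$ \cite[Section~12]{Jam78}.

Call a partition \textit{even} if all its parts are even. The \textit{Foulkes module} $H^{(2^m)}$ is the permutation module of $S_{2m}$ on the cosets of $S_2\wr S_m$. Its character is the sum of the $\chi^\eta$ over the even partitions $\eta$ of $2m$; see \cite{IRS90}. Pieri's rule says that $(\chi^\eta\boxtimes\sgn_{S_k})\Ind^{S_{2m+k}}$ is the sum of the $\chi^\lambda$ over the partitions $\lambda$ obtained from $\eta$ by adding $k$ nodes in distinct rows.

The last two results are usually stated with leg lengths. We have converted them to arm lengths, using that the arm and leg lengths of a hook of length $h$ add up to $h-1$.

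\begin{theorem}[Murnaghan--Nakayama rule, {\cite[2.4.7]{JK81}}]\label{thm:MN}
Suppose that $u\in S_n$ has a cycle of length $h$, and that deleting this cycle leaves $u'\in S_{n-h}$. Then for $\lambda\vdash n$,
\[
\chi^\lambda(u)=(-1)^{h-1}\sum_{\kappa\vdash n-h}\eps(\lambda/\kappa)\chi^\kappa(u').
\]
\end{theorem}

\begin{theorem}[Jantzen--Schaper formula, {\cite[Theorem~1.6]{Fay08}}]\label{thm:JS}
Let $v_p$ be the $p$-adic valuation. For $\nu\vdash n$, put
\[
J^\nu=-\sum_{h=1}^n v_p(h)\sum_{\kappa\vdash n-h}\eps(\nu/\kappa)\sum_{\substack{\lambda\vdash n\\ \lambda>\nu}}\eps(\lambda/\kappa)\chi^\lambda .
\]
If $\rho\neq\nu$ is a $p$-regular partition of $n$, then $\langle J^\nu,\psi^\rho\rangle=0$ if and only if $d_{\nu\rho}=0$.
\end{theorem}

\section{Odd sequences}\label{sec:odd}

Define the \textit{sign} of a position $x$, bead or gap, by
\[
\sigma_\lambda(x)=(-1)^{\#\{\text{gaps of $\lambda$ less than $x$}\}}.
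\]
A bead is \textit{even} if its sign is $1$ and \textit{odd} if its sign is $-1$. The $r$th entry of $O(\lambda)$ is then the number of odd beads on runner $r$.

Write $\lambda\sim\nu$ if $\lambda$ and $\nu$ have the same $p$-core and the same odd sequence; their sizes may differ. Equivalently, on each runner they have equally many even beads and equally many odd beads. We first check that the sets $\E_\theta(\gamma)$ are not empty.

\begin{lemma}\label{le:exist}
For all $\gamma$ and $\theta$, some partition has $p$-core $\gamma$ and odd sequence $\theta$.
\end{lemma}

\begin{proof}
Choose $N$ so that all positions below $N$ are beads of $\gamma$ and each runner $r$ has at least $\theta_r$ further beads. Take off all these further beads. Return them one at a time, each to its own runner, at a position larger than that of every bead then present. Two such positions $x$ and $x+p$ have opposite signs, because $p$ is odd, and beads returned later do not change these signs. So each returned bead can be made even or odd as we wish.
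\end{proof}

If a gap $f$ precedes a bead $b$, the number of gaps in $[f,b)$ exceeds the arm length of the corresponding hook by one. Hence \textit{a partition is balanced if and only if no gap is followed, anywhere on its runner, by a bead of the same sign}.

\begin{lemma}\label{le:balanced}
Let $\mu$ be balanced.
\begin{enumerate}
\item If $\nu$ is balanced and $\nu\sim\mu$, then $\nu=\mu$.
\item If $\mu$ is $p$-regular, then some entry of $O(\mu)$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose not, and let $x$ be the least position at which the abaci differ. By symmetry, assume that $x$ is a gap of $\mu$ and a bead of $\nu$. It has the same sign in both. On the runner of $x$, the two partitions have equally many beads of this sign, and the same ones before $x$. So $\mu$ has such a bead after the gap $x$, a contradiction.

(2) Suppose that every runner has an odd bead. Take the last odd bead on each runner, and let $b$ be the least of these $p$ positions. If $b<x<b+p$ and $x-1$ is an odd bead, then $x$ has sign $-1$. The last odd bead on the runner of $x$ exceeds $b$, so it is at least $x$. As $\mu$ is balanced, $x$ cannot be a gap, so it is an odd bead. Thus $b,b+1,\dots,b+p-1$ are all odd beads, and $\mu$ has $p$ equal non-zero parts.
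\end{proof}

\section{Pairing rim hooks}\label{sec:pairs}

From now on, $\gamma$ is a $p$-core and $\theta$ has a zero entry. We put $\E=\E_\theta(\gamma)$ and let $n$ be the size of its members.

\begin{proposition}\label{pr:pairs}
Let $h\leq n$ be a positive multiple of $p$, and let $\kappa\vdash n-h$. As $\lambda$ runs through $\E$ in increasing lexicographic order, the non-zero values of $\eps(\lambda/\kappa)$ form a (possibly empty) list
\[
-1,\ 1,\ -1,\ 1,\ \dots,\ -1,\ 1.
\]
\end{proposition}

\begin{proof}
Let $x_1<\dots<x_t$ be the integers $x$ such that exactly one of $x$ and $x+h$ is a bead of $\kappa$. Let $\kappa^i$ be obtained from $\kappa$ by exchanging the bead and the gap at $x_i$ and $x_i+h$. It has the same $p$-core as $\kappa$. Its size is $n$ if $x_i$ is the bead, and $n-2h$ otherwise. The $\kappa^i$ of size $n$ are exactly the partitions obtained by adding a rim hook of length $h$ to $\kappa$, and they increase lexicographically with $i$.

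Let $g(x)$ be the number of gaps of $\kappa$ in $[x,x+h)$. It is $0$ for small $x$ and $h$ for large $x$. The difference $g(x+1)-g(x)$ is $\pm1$ if $x$ is one of the $x_i$, and $0$ otherwise. Therefore $t\equiv h\pmod2$ and
\begin{equation}\label{eq:parity}
g(x)\equiv\#\{i: x_i<x\}\pmod 2 .
\end{equation}
If $\kappa^i$ has size $n$, the added hook has arm length $g(x_i)$, so $\eps(\kappa^i/\kappa)=(-1)^{i-1}$. It thus suffices to show that the set $\{i:\kappa^i\in\E\}$ is a union of some of the pairs $\{2,3\},\{4,5\},\dots$ contained in $\{1,\dots,t\}$.

\smallskip
\textit{The unpaired indices.} These are $1$ and, if $t$ is even, $t$. The position $x_1+h$ is the first gap of $\kappa$, so $\kappa^1$ is $\kappa$ with $h$ extra parts equal to $1$. It has an odd bead on every runner. Since $\theta$ has a zero entry, $\kappa^1\notin\E$. The position $x_t$ is the last bead of $\kappa$, so $\kappa^t=(\kappa_1+h,\kappa_2,\dots)$. If $t$ is even, then so is $h$, and $\kappa^t\sim\kappa$. Since $\kappa$ has smaller size, $\kappa^t\notin\E$.

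\smallskip
\textit{The pairs.} Let $i<t$ be even. We claim that $\kappa^i\sim\kappa^{i+1}$. This will finish the proof: if one of the two lies in $\E$, then the other cannot have size $n-2h$, by the minimality of $n$, so it lies in $\E$ too.

Passing from $\kappa$ to $\kappa^j$ reverses the signs of the positions in $(x_j,x_j+h]$ and no others. So for each runner $r$,
\[
\sum_{z\equiv r}\bigl(\sigma_\kappa(z)-\sigma_{\kappa^j}(z)\bigr)=2W_r(x_j),
\qquad\text{where}\quad
W_r(x)=\sum_{\substack{x<z\leq x+h\\ z\equiv r}}\sigma_\kappa(z).
\]
For $x_i<x\leq x_{i+1}$, the number $g(x)$ is even by \eqref{eq:parity}, so $\sigma_\kappa(x)=\sigma_\kappa(x+h)$. As $x$ and $x+h$ lie on one runner, this gives $W_r(x-1)=W_r(x)$. Hence $W_r(x_i)=W_r(x_{i+1})$, that is,
\begin{equation}\label{eq:signs}
\sum_{z\equiv r}\bigl(\sigma_{\kappa^i}(z)-\sigma_{\kappa^{i+1}}(z)\bigr)=0\qquad\text{for every $r$.}
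\end{equation}
For any partition $\lambda$, the number $\frac12(\sigma_\lambda(z)+\sigma_\lambda(z+1))$ is $1$ if $z$ is an even bead, $-1$ if $z$ is an odd bead, and $0$ if $z$ is a gap. Adding \eqref{eq:signs} for $r$ and $r+1$ therefore shows that, on runner $r$, the number of even beads minus the number of odd beads is the same for $\kappa^i$ and $\kappa^{i+1}$. The total number of beads on that runner is also the same. Thus $\kappa^i\sim\kappa^{i+1}$.
\end{proof}

\begin{example}
Take $p=3$, $\gamma=(3,1)$ and $\theta=(1,0,0)$, for which $n=13$ (see \cite[Section~3.1]{HT26a}). With $h=3$ and $\kappa=(4^2,2)$ we obtain the following table.
\[
\begin{array}{c|c|cc|cc}
i&1&2&3&4&5\\ \hline
x_i&-6&-5&0&2&3\\
\kappa^i&(4^2,2,1^3)&(4^2,2^2,1)&(3,2^2)&(6,5,2)&(7,4,2)\\
O(\kappa^i)&(1,1,1)&(0,0,1)&(0,0,1)&(1,0,0)&(1,0,0)
\end{array}
\]
The partitions $\kappa^4$ and $\kappa^5$ lie in $\E$, and the added hooks have arm lengths $1$ and $2$. The partitions $\kappa^2$ and $\kappa^3$ are equivalent but have different sizes, which is what minimality rules out for members of $\E$.
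\end{example}

\section{Projectivity}\label{sec:projective}

\begin{lemma}\label{le:criterion}
Let $K\leq G$ be finite groups, and let $L$ be a $\Zp K$-module of rank one on which $K$ acts by $\pm1$. If $V$ is a direct summand of $L\Ind^G$ whose character vanishes on all non-identity $p$-elements, then $V$ is projective.
\end{lemma}

\begin{proof}
Let $Q$ be a Sylow $p$-subgroup of $G$. As $p$ is odd, every $p$-subgroup of $K$ acts trivially on $L$. By Mackey's theorem, $L\Ind^G\Res_Q$ is then a direct sum of transitive permutation modules. Each of these is indecomposable, since its reduction modulo $p$ has a one-dimensional space of fixed vectors, while every non-zero $\mathbb{F}_pQ$-module has a non-zero fixed vector. By the Krull--Schmidt theorem, $V\Res_Q$ is the permutation module on some $Q$-set. Its character counts fixed points, so $Q$ acts freely on this set. Hence $V\Res_Q$ is free, and $V$ is projective.
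\end{proof}

Each member of $\E$ has $k=\theta_0+\dots+\theta_{p-1}$ odd parts, so $n=2m+k$ for an integer $m\geq0$. Let $\tau$ be the common $p$-content of the members of $\E$. Following \cite[Lemma~3.12]{HT26a}, put
\begin{equation}\label{eq:V}
V=\Bigl(\bigl(H^{(2^m)}_{\tau-\theta}\boxtimes\sgn_{S_k}\bigr)\Ind^{S_n}\Bigr)_\tau .
\end{equation}

\begin{proposition}\label{pr:projective}
The module $V$ is projective, with character $\Phi=\sum_{\lambda\in\E}\chi^\lambda$.
\end{proposition}

\begin{proof}
For a partition $\lambda$, let $\lambda^-$ be the result of subtracting $1$ from each odd part. This is the only even partition from which $\lambda$ arises by adding nodes in distinct rows, and $C(\lambda)=C(\lambda^-)+O(\lambda)$. By Pieri's rule, the character of $V$ is the sum of the $\chi^\lambda$ with $C(\lambda)=\tau$ and $C(\lambda^-)=\tau-\theta$. These conditions say exactly that $\lambda\in\E$.

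A non-identity $p$-element $u\in S_n$ has a cycle whose length $h$ is divisible by $p$. By Theorem~\ref{thm:MN} and Proposition~\ref{pr:pairs},
\[
\Phi(u)=(-1)^{h-1}\sum_{\kappa\vdash n-h}\chi^\kappa(u')\sum_{\lambda\in\E}\eps(\lambda/\kappa)=0.
\]
Finally, $V$ is a direct summand of the module induced from the module $\mathbf{1}\boxtimes\sgn$ of $(S_2\wr S_m)\times S_k$. So Lemma~\ref{le:criterion} applies.
\end{proof}

\section{Proof and consequences of Theorems~\ref{thm:arms} and~\ref{thm:main}}\label{sec:proofs}

\begin{proposition}\label{pr:indecomposable}
We have $\Phi=\psi^\nu$ for a balanced $p$-regular partition $\nu\in\E$.
\end{proposition}

\begin{proof}
By Proposition~\ref{pr:projective} and Lemma~\ref{le:exist}, $\Phi=\psi^{\nu_1}+\dots+\psi^{\nu_c}$ for some $p$-regular partitions $\nu_1,\dots,\nu_c$ with $c\geq1$. Since $\Phi$ is multiplicity-free and $d_{\nu_i\nu_i}=1$, the $\nu_i$ are distinct members of $\E$, and $d_{\nu_i\nu_j}=0$ for $i\neq j$.

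Fix $i$ and write $\nu=\nu_i$. Theorem~\ref{thm:JS} gives $\langle J^\nu,\psi^{\nu_j}\rangle=0$ for $j\neq i$. Also $\langle J^\nu,\psi^\nu\rangle=0$, because $J^\nu$ involves only characters $\chi^\lambda$ with $\lambda>\nu$. Hence $\langle J^\nu,\Phi\rangle=0$.

On the other hand, if $p\mid h$ and $\kappa\vdash n-h$, then Proposition~\ref{pr:pairs} gives
\[
-\eps(\nu/\kappa)\sum_{\substack{\lambda\in\E\\ \lambda>\nu}}\eps(\lambda/\kappa)=
\begin{cases}1&\text{if }\eps(\nu/\kappa)=-1,\\ 0&\text{otherwise.}\end{cases}
\]
So $\langle J^\nu,\Phi\rangle$ is the sum of the positive integers $v_p(h)$, where $h$ runs over the lengths of the $p$-divisible hooks of $\nu$ with odd arm length. As the sum is zero, there is no such hook. Thus every $\nu_i$ is balanced, and $c=1$ by Lemma~\ref{le:balanced}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\nu$ from Proposition~\ref{pr:indecomposable}. The equality $\psi^\nu=\sum_{\lambda\in\E}\chi^\lambda$ gives the stated values of $d_{\lambda\nu}$. For $\lambda\in\E$ we have $d_{\lambda\nu}\neq0$, and so $\nu\unrhd\lambda$.
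\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arms}]
Let $\gamma$ be the $p$-core of $\mu$ and let $\theta=O(\mu)$. By Lemma~\ref{le:balanced}(2), $\theta$ has a zero entry, so Proposition~\ref{pr:indecomposable} applies. Its partition $\nu$ is balanced and satisfies $\nu\sim\mu$, so $\nu=\mu$ by Lemma~\ref{le:balanced}(1). In particular $\mu\in\E$. Hence $\E$ consists of the partitions $\lambda$ of $|\mu|$ with $\lambda\sim\mu$, and $\psi^\mu=\sum_{\lambda\in\E}\chi^\lambda$.
\end{proof}

Since $V$ is projective with character $\psi^\nu$, we also recover \cite[Corollary~7.3]{HT26a}.

\begin{corollary}
The reduction modulo $p$ of the module \eqref{eq:V} is the projective cover of $D^\nu$, where $\nu$ is the maximal element of $\E_\theta(\gamma)$.
\end{corollary}

\begin{remark}
The version for Hecke algebras of quantum characteristic $p$ over a field of characteristic $0$ \cite[Corollary~7.2]{HT26a} follows in the same way. By the theorem on adjustment matrices \cite[Theorem~6.35]{Mat99}, $\Phi$ is a sum of columns of the decomposition matrix of the Hecke algebra. Theorem~\ref{thm:JS} holds for that algebra with $v_p(h)$ replaced by $1$ if $p\mid h$ and by $0$ otherwise \cite[Theorem~1.6]{Fay08}. The proof of Proposition~\ref{pr:indecomposable} then shows that the sum has a single term, labeled by $\nu$.
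\end{remark}

\begin{thebibliography}{HT26b}

\bibitem[Fay08]{Fay08}
M.~Fayers, \textit{Decomposition numbers for weight three blocks of symmetric groups and Iwahori--Hecke algebras}, Trans. Amer. Math. Soc. \textbf{360} (2008), 1341--1376.

\bibitem[GW15]{GW15}
E.~Giannelli and M.~Wildon, \textit{Foulkes modules and decomposition numbers of the symmetric group}, J. Pure Appl. Algebra \textbf{219} (2015), 255--276.

\bibitem[HT26a]{HT26a}
D.~J. Hemmer and P.~Turek, \textit{New columns in decomposition matrices of symmetric groups for every block}, arXiv:2606.28731 (2026).

\bibitem[HT26b]{HT26b}
D.~J. Hemmer and P.~Turek, \textit{Divisible arm lengths, crystal reflections, and enumeration of newly found decomposition columns}, arXiv:2606.28305 (2026).

\bibitem[IRS90]{IRS90}
N.~F.~J. Inglis, R.~W. Richardson and J.~Saxl, \textit{An explicit model for the complex representations of $S_n$}, Arch. Math. (Basel) \textbf{54} (1990), 258--259.

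\bibitem[Jam78]{Jam78}
G.~D. James, \textit{The representation theory of the symmetric groups}, Lecture Notes in Mathematics 682, Springer, 1978.

\bibitem[JK81]{JK81}
G.~James and A.~Kerber, \textit{The representation theory of the symmetric group}, Encyclopedia of Mathematics and its Applications 16, Addison-Wesley, 1981.

\bibitem[Lan83]{Lan83}
P.~Landrock, \textit{Finite group algebras and their modules}, London Mathematical Society Lecture Note Series 84, Cambridge University Press, 1983.

\bibitem[LW09]{LW09}
N.~A. Loehr and G.~S. Warrington, \textit{A continuous family of partition statistics equidistributed with length}, J. Combin. Theory Ser. A \textbf{116} (2009), 379--403.

\bibitem[Mat99]{Mat99}
A.~Mathas, \textit{Iwahori--Hecke algebras and Schur algebras of the symmetric group}, University Lecture Series 15, American Mathematical Society, 1999.

\bibitem[Tur25]{Tur25}
P.~Turek, \textit{Mullineux map: $d$-balanced partitions and $d$-runner matrices}, arXiv:2504.03864 (2025).

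\bibitem[Vid22]{Vid22}
E.~Vidalis, \textit{A combinatorial proof of Buryak--Feigin--Nakajima}, arXiv:2208.09310 (2022).

\end{thebibliography}

\end{document}
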